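\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\newcommand{\forces}{\Vdash}
\newcommand{\card}[1]{\vert #1\vert}
\newcommand{\seq}[1]{\langle #1 \rangle}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\U}{\mathcal{U}}

\begin{document}

\title{Indestructible Towers from Ultrafilters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Fischer and Schilhan that in $L$ some $\Pi^1_1$ maximal tower stays maximal after forcing with any proper Suslin poset. The construction makes no reference to forcing. If such a poset added a pseudointersection to an ultrafilter, then the ultrafilter would be analytic, so every tower that generates an ultrafilter is indestructible. An explicit coding turns the usual $\Sigma^1_2$ example into a coanalytic tower. We also shorten the proofs of their three main theorems on inextendible linearly ordered towers.
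\end{abstract}

\maketitle

\section{Introduction}

Many kinds of maximal families of reals have no analytic examples, yet have coanalytic ones in the constructible universe. For maximal almost disjoint (mad) families these two facts are due to Mathias \cite{Mat} and Miller \cite{Mil}. T\"ornquist \cite{Tor} later replaced Miller's coding technique by an application of uniformization, which turns any $\Sigma^1_2$ mad family into a $\Pi^1_1$ one. His method has also been used to obtain coanalytic families that survive forcing (\cite{BFK}, \cite{FSchr}). The corresponding theory for towers was begun by Fischer and Schilhan \cite{FS}.

For $x,y \in [\omega]^\omega$ we write $x \subseteq^* y$ if $x \setminus y$ is finite, and $x \subsetneq^* y$ if in addition $y \setminus x$ is infinite. A \emph{pseudointersection} of $X \subseteq [\omega]^\omega$ is an infinite $z \subseteq \omega$ with $z \subseteq^* x$ for all $x \in X$. We call $X$ a \emph{chain} if any two of its members are $\subseteq^*$-comparable, and a \emph{tower} if $\supseteq^*$ well-orders it. By diagonalization, every countable chain has a pseudointersection. A tower without one is \emph{maximal}, and a chain without one is an \emph{inextendible linearly ordered tower} (\emph{ilt}). A maximal tower is \emph{indestructible} by a poset if that poset adds no pseudointersection to it.

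Our main concern is \cite[Theorem 4.3]{FS}: if $V=L$, then a single $\Pi^1_1$ maximal tower is indestructible by all proper Suslin posets. The proof in \cite{FS} diagonalizes against all analytic sets inside a Miller-style recursion. Each stage decides a $\mathbf{\Sigma}^1_1$ question, finds a level of $L$ that projects to $\omega$ and contains a branch or a rank function certifying the answer, and codes that level into the next member of the tower. We show that neither the diagonalization nor the bookkeeping of levels is needed.

In Section 2 we prove in ZFC that no proper Suslin poset adds a pseudointersection to an ultrafilter (Lemma~\ref{lem:ultra}). The proof in \cite{FS} already extracts an analytic set from a name for a real. Our point is that for an ultrafilter this is an outright contradiction. The lemma is elementary and may be folklore. For Suslin ccc posets it follows from the theorem of Judah and Shelah \cite{JS} that the ground model reals remain splitting, and it is close in spirit to the description of destructible ideals by Hru\v{s}\'ak and Zapletal \cite{HZ}.

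In Section 3 we pass from $\Sigma^1_2$ towers to $\Pi^1_1$ towers while keeping indestructibility (Lemma~\ref{lem:coding}). This follows T\"ornquist's method. The coding is a variant, with finite columns, of the one in \cite[Theorem 7.2]{FS}, which Fischer, Khomskii, Li and Millhouse \cite[Section 3.5]{FKLM} have recently applied to well-ordered towers and at higher projective levels.

In Section 4 we apply the two lemmas to the usual construction of a P-point in $L$ and obtain the main theorem (Theorem~\ref{thm:main}). Only textbook facts are quoted along the way. The closest earlier construction is that of Schilhan \cite[proof of Theorem 1.1]{Sch}, who builds a $\Pi^1_1$ tower generating an ultrafilter by means of Miller's technique and van der Waerden's theorem. We do not use it, but Lemma~\ref{lem:ultra} shows that his tower is indestructible too.

Sections 5, 6 and 7 are not needed for the main theorem. They reprove Theorems 5.3, 6.1 and 7.3 of \cite{FS}, which concern the value of $\omega_1$, Solovay's model, and the passage from a $\Sigma^1_2$ ilt to a $\Pi^1_1$ maximal tower. All three come from one observation: each member of a suitably definable chain has an infinite subset that is constructible from the parameter. This removes the use of Mathias forcing, of the largest thin $\Pi^1_1$ set and of hyperdegrees. We do not revisit the results of \cite{FS} on other kinds of families.

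Throughout, $a$ denotes a real parameter, and ultrafilters are nonprincipal and live on $\omega$. References to \cite{FS} are to its arXiv version.

\section{Ultrafilters and Suslin posets}

\begin{definition}
A poset $\PP \subseteq 2^\omega$ is \emph{Suslin} if the set $\PP$, its order $\leq$ and its incompatibility relation $\perp$ are all analytic.
\end{definition}

We use the classical fact that no ultrafilter is analytic, since analytic sets have the Baire property and ultrafilters do not (\cite[21.6 and 8.50]{Kec}).

\begin{lemma}\label{lem:ultra}
Let $\U$ be an ultrafilter and $\PP$ a proper Suslin poset. Then $\PP$ forces that $\U$ has no pseudointersection.
\end{lemma}

\begin{proof}
Suppose that $p_0$ forces $\dot z$ to be a pseudointersection of $\U$. Take a countable $M \prec H(\theta)$, for $\theta$ large, with $\PP, p_0, \dot z \in M$, and let $p \leq p_0$ be $(M,\PP)$-generic. The sets $A_n = \{ r \in \PP \cap M : r \forces n \in \dot z \}$ are countable, and for every $q \leq p$,
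$$ q \forces n \notin \dot z \quad\leftrightarrow\quad \forall r \in A_n\, (q \perp r). $$
The implication from left to right is clear. Conversely, suppose that some $q' \leq q$ forces $n \in \dot z$. By genericity $q'$ is compatible with some $r \in M$ that decides ``$n \in \dot z$''. Then $r \in A_n$ and $q \not\perp r$.

If $y \in \U$, then some $q \leq p$ forces $\dot z \setminus k \subseteq y$ for some $k \in \omega$. If $y \notin \U$, then no $q \leq p$ does so, because $p$ forces that $\dot z$ is infinite and $\dot z \subseteq^* \omega \setminus y$. Therefore
$$ y \in \U \quad\leftrightarrow\quad \exists q \leq p\ \exists k\ \forall n \geq k\ \bigl( n \in y \ \vee\ \forall r \in A_n\, (q \perp r) \bigr). $$
Every quantifier after the first ranges over a countable set. As $\PP$ is Suslin, $\U$ is analytic, a contradiction.
\end{proof}

\section{From $\Sigma^1_2$ to $\Pi^1_1$}

The Kond\^o--Addison uniformization theorem \cite[4E.4]{Mos} says that every $\Pi^1_1(a)$ relation $P \subseteq [\omega]^\omega \times 2^\omega$ contains a $\Pi^1_1(a)$ set that is the graph of a function with the same domain as $P$.

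\begin{lemma}\label{lem:coding}
For every $\Sigma^1_2(a)$ tower $X$ there is a $\Pi^1_1(a)$ tower $Y$ such that, in $V$ and in every forcing extension, if $Y$ has a pseudointersection then so does $X$.
\end{lemma}

\begin{proof}
Write $X = \dom P$, where $P \subseteq [\omega]^\omega \times 2^\omega$ is $\Pi^1_1(a)$, and let $F \subseteq P$ be a $\Pi^1_1(a)$ function with domain $X$. The new tower lives on the set $\Delta = \{ (n,k) \in \omega \times \omega : k \leq n+1 \}$, which we identify recursively with $\omega$. Let $x(0) < x(1) < \cdots$ list the elements of $x \in [\omega]^\omega$, and put
$$ c(x,w) = \{ (x(i),k) : i \in \omega,\ k \leq i + w(i) \} \subseteq \Delta, \qquad Y = c[F]. $$

(i) \emph{$Y$ is $\Pi^1_1(a)$.} The positions of the nonempty columns of $c(x,w)$ give $x$, and their heights give $w$. So $c$ is injective, with an arithmetical graph. Its range is arithmetical too: it consists of the sets with infinitely many nonempty columns, the $i$-th of which is $\{0,\dots,i\}$ or $\{0,\dots,i+1\}$. Now $y \in Y$ iff $y \in \ran c$ and $\forall x, w\, (c(x,w) = y \rightarrow (x,w) \in F)$.

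(ii) \emph{$Y$ is a tower.} As $F$ is a function, it suffices to check that $x' \subsetneq^* x$ implies $c(x',w') \subsetneq^* c(x,w)$ for all $w,w'$. Since $x' \setminus x$ is finite and $x \setminus x'$ is infinite, $\card{x' \cap n} < \card{x \cap n}$ for all large $n$. So for all large $j$ we have $x'(j) = x(i)$ for some $i > j$, and then $j + w'(j) \leq i + w(i)$. Columns are finite, so $c(x',w') \subseteq^* c(x,w)$. The difference contains the infinite set $(x \setminus x') \times \{0\}$.

(iii) \emph{Pseudointersections project.} In any extension, let $z \subseteq \Delta$ be a pseudointersection of $Y$. Then $\dom z$ is infinite, because the columns of $\Delta$ are finite, and $\dom z \subseteq^* \dom c(x,F(x)) = x$ for all $x \in X$.
\end{proof}

\section{An indestructible $\Pi^1_1$ tower in $L$}

Let $<_L$ be the canonical well-order of $L$. For limit $\alpha > \omega$, the set $L_\alpha$ is an initial segment of $<_L$, and one fixed formula defines the restriction of $<_L$ over each such $L_\alpha$ (\cite[Chapter 13]{Jec}). Recall also that a set of reals is $\Sigma^1_2$ iff it is $\Sigma_1$ over the hereditarily countable sets (\cite[Lemma 25.25]{Jec}).

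\begin{theorem}[Fischer--Schilhan]\label{thm:main}
If $V = L$, then some $\Pi^1_1$ maximal tower is indestructible by all proper Suslin posets.
\end{theorem}

\begin{proof}
For $\xi < \omega_1$, let $y_\xi$ be the $<_L$-least subset of $\omega$ outside $\{ y_\nu : \nu < \xi \}$, and let $x_\xi$ be the $<_L$-least $x \in [\omega]^\omega$ such that
$$ \forall \nu < \xi\, (x \subsetneq^* x_\nu) \quad\text{and}\quad (x \subseteq y_\xi \text{ or } x \cap y_\xi = \emptyset). $$
To find such an $x$, take a pseudointersection of the earlier $x_\nu$, discard every second element, and intersect with $y_\xi$ or its complement. The $y_\xi$ exhaust $\mathcal{P}(\omega)$, so the tower $X = \{ x_\xi : \xi < \omega_1 \}$ generates an ultrafilter $\U = \{ y : \exists \xi\, (x_\xi \subseteq^* y) \}$.

Let $\varphi(x)$ say that some sequence $\seq{x_\nu, y_\nu : \nu \leq \xi}$ obeys this recursion and has $x_\xi = x$. For limit $\alpha > \omega$, $L_\alpha$ is correct about which of its elements obey the recursion, as it is an initial segment of $<_L$. Every proper initial part of the construction belongs to $L_{\omega_1}$. Hence
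\begin{equation}\label{eq:def}
x \in X \quad\leftrightarrow\quad L_\alpha \models \varphi(x) \text{ for some countable limit } \alpha > \omega.
\end{equation}
This is $\Sigma_1$ over the hereditarily countable sets, so $X$ is $\Sigma^1_2$.

Let $Y$ be the $\Pi^1_1$ tower given by Lemma~\ref{lem:coding}. If $Y$ had a pseudointersection in an extension by a proper Suslin poset, then so would $X$, and hence $\U$. This contradicts Lemma~\ref{lem:ultra}. The case of the trivial poset shows that $Y$ is maximal.
\end{proof}

\begin{remark}
As for the tower in \cite{FS}, the $\Pi^1_1$ definition of $Y$ yields the same set in every forcing extension of $L$. Indeed, the right side of \eqref{eq:def} still defines $X$ there. In the notation of Lemma~\ref{lem:coding}, ``$F$ is a function contained in $P$'' is a $\Pi^1_2$ statement, so it persists by Shoenfield absoluteness. The reinterpretation of $F$ is thus a function that extends $F$ and has domain $X$. So $F$ and $c[F]$ are unchanged.
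\end{remark}

\section{$\omega_1$ and $\Sigma^1_2$ chains}

A subset $Y$ of a chain $X$ is \emph{cofinal} if for each $x \in X$ some $y \in Y$ satisfies $y \subseteq^* x$. In that case $X$ and $Y$ have the same pseudointersections.

\begin{lemma}\label{lem:cofinal}
Let $X$ be an ilt and $C \subseteq [\omega]^\omega$, and suppose that each member of $X$ has a subset in $C$. For $v \in C$ choose any $x_v \in X$ with $v \not\subseteq^* x_v$. Then $\{ x_v : v \in C \}$ is cofinal in $X$. In particular $C$ is uncountable.
\end{lemma}

\begin{proof}
If $v \in C$ and $v \subseteq x \in X$, then $x \not\subseteq^* x_v$, and so $x_v \subseteq^* x$. The last assertion holds because countable chains have pseudointersections.
\end{proof}

The next lemma recasts the product argument of \cite[Lemma 6.2]{FS}. For a $\PP$-name $\dot x$, let $\dot x_0$ and $\dot x_1$ be the $\PP \times \PP$-names for its evaluations by the left and the right generic filter.

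\begin{lemma}\label{lem:product}
Let $\PP$ be any poset. Suppose that $p \forces \dot x \in [\omega]^\omega$ and that $(p,p)$ forces $\dot x_0$ and $\dot x_1$ to be $\subseteq^*$-comparable. Then $p$ forces that $\dot x$ has an infinite subset in the ground model.
\end{lemma}

\begin{proof}
Let $q \leq p$. Exchanging the coordinates if necessary, we find $q_0,q_1 \leq q$ and $k \in \omega$ with $(q_0,q_1) \forces \dot x_0 \setminus k \subseteq \dot x_1$. The set
$$ v = \{ n \geq k : \exists r \leq q_0\, (r \forces n \in \dot x) \} $$
is infinite, since $q_0 \forces \dot x \setminus k \subseteq v$. Moreover $q_1 \forces v \subseteq \dot x$, for otherwise some $(r_0,r_1) \leq (q_0,q_1)$ would force a number $n \geq k$ into $\dot x_0 \setminus \dot x_1$.
\end{proof}

Recall Shoenfield's theorem \cite[Theorem 25.20]{Jec}: $\Sigma^1_2$ statements are absolute between a model of ZFC and any of its inner models that contains the parameters.

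\begin{lemma}\label{lem:subset}
Each member of a $\Sigma^1_2(a)$ chain $X$ has an infinite subset in $L[a]$.
\end{lemma}

\begin{proof}
In other models we read $X$ by its definition. Let $C = [\omega]^\omega \cap L[a]$ and let $g \colon \omega \to C$ be generic over $V$, hence over $L[a]$, for the collapse $\PP = C^{<\omega}$. If the lemma fails, then the $\Sigma^1_2(a,g)$ statement
$$ \exists x \in X\ \forall n\ (g(n) \not\subseteq x) $$
holds in $V[g]$, and therefore in $L[a][g]$. So there are $p, \dot x \in L[a]$ such that $p$ forces over $L[a]$ that $\dot x$ is a member of $X$ with no subset in $C$.

The statement that $X$ is a chain is $\Pi^1_2(a)$, so it holds in $L[a]$ and in all forcing extensions of $L[a]$. Also $(p,p) \forces \dot x_0, \dot x_1 \in X$ by absoluteness. This contradicts Lemma~\ref{lem:product}, applied in $L[a]$.
\end{proof}

\begin{theorem}[Fischer--Schilhan]\label{thm:omega1}
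If some ilt is $\Sigma^1_2(a)$, then $\omega_1^{L[a]} = \omega_1$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:cofinal} and~\ref{lem:subset}, $[\omega]^\omega \cap L[a]$ is uncountable. Since CH holds in $L[a]$, the ordinal $\omega_1^{L[a]}$ is uncountable as well.
\end{proof}

\section{Chains in Solovay's model}

Let $\kappa$ be inaccessible in $L$ and let $G$ be $\operatorname{Coll}(\omega,{<}\kappa)$-generic over $L$. By Solovay's model we mean the class $W$ of those sets of $L[G]$ that are hereditarily definable from reals and ordinals.

\begin{theorem}[Fischer--Schilhan]\label{thm:solovay}
In $W$ every chain has a pseudointersection.
\end{theorem}

We work in $L[G]$. Given a real $a$, call a poset \emph{small} if it belongs to $H(\kappa)^{L[a]}$. We need the following standard facts (\cite[Chapter 26]{Jec}).

\begin{enumerate}
\item $L[a]$ has countably many reals, and each condition of a small poset lies in a filter $H$ that is generic over $L[a]$.
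\item Every real belongs to $L[a][H]$ for some such $H$.
\item If a set of reals $X$ is definable from $a$ and ordinals, then there is a formula $\psi$ with parameters in $L[a]$ such that, for every such $H$ and every real $x \in L[a][H]$, we have $x \in X$ iff $L[a][H] \models \psi(x)$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:solovay}]
Let $X \in W$ be a chain, with $a$ and $\psi$ as in (3). Given $x \in X$, write $x = \dot x[H]$ using (2), and take $p \in H$ forcing that $\dot x \in [\omega]^\omega$ and $\psi(\dot x)$. If $H_0 \times H_1$ is generic over $L[a]$ and contains $(p,p)$, then $\dot x[H_0]$ and $\dot x[H_1]$ belong to $X$ by (3), so they are comparable. By (1) such filters pass through every condition below $(p,p)$. Hence $(p,p)$ forces comparability, and by Lemma~\ref{lem:product} $x$ has an infinite subset in $L[a]$.

Since $L[a]$ has countably many reals, Lemma~\ref{lem:cofinal} shows that $X$ has a pseudointersection. Being a real, it belongs to $W$.
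\end{proof}

\section{Chains vs towers}

Let $\prec$ be the canonical well-order of $L[a]$, restricted to $[\omega]^\omega \times 2^\omega$. It is $\Sigma^1_2(a)$-good, which means that the relation ``$u \in L[a]$ and $\{ s_n : n \in \omega \} = \{ u' : u' \preceq u \}$'' is $\Sigma^1_2(a)$ in $u$ and $\seq{s_n : n \in \omega}$ (\cite[Lemma 25.27]{Jec}, relativized). We thin out a chain as in the last step of \cite[Theorem 7.1]{FS}, but we do so before coding. The thinned set then only has to be $\Sigma^1_2(a)$.

\begin{theorem}[Fischer--Schilhan]\label{thm:equiv}
If one of the following objects exists, then all of them do:
\begin{enumerate}
\item a $\Sigma^1_2(a)$ ilt,
\item a $\Pi^1_1(a)$ ilt,
\item a $\Pi^1_1(a)$ maximal tower,
\item a $\Sigma^1_2(a)$ maximal tower.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly $(3) \rightarrow (2) \rightarrow (1)$, and Lemma~\ref{lem:coding} gives $(4) \rightarrow (3)$. For $(1) \rightarrow (4)$, let $X = \dom P$ be an ilt, where $P \subseteq [\omega]^\omega \times 2^\omega$ is $\Pi^1_1(a)$. For each $v \in [\omega]^\omega \cap L[a]$ there is $(x,w) \in P$ with $v \not\subseteq^* x$, and by Shoenfield's theorem there is such a pair in $L[a]$. By Lemmas~\ref{lem:cofinal} and~\ref{lem:subset}, $\dom (P \cap L[a])$ is cofinal in $X$.

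Call $(x,w) \in P \cap L[a]$ a \emph{record} if $x \subsetneq^* x'$ for all $(x',w') \prec (x,w)$ in $P$. Let $T$ be the set of first coordinates of records. These decrease strictly along $\prec$, so $T$ is a tower. By goodness, the quantifier over predecessors can be replaced by a number quantifier over an enumeration of them, so $T$ is $\Sigma^1_2(a)$.

Given $y \in X$, let $(x,w)$ be the $\prec$-least pair in $P \cap L[a]$ with $x \subseteq^* y$. Any earlier pair $(x',w') \in P$ has $x' \not\subseteq^* y$, so that $x \subseteq^* y \subsetneq^* x'$. Thus $(x,w)$ is a record. It follows that $T$ is cofinal in $X$, and therefore maximal.
\end{proof}

\begin{thebibliography}{00}

\bibitem{BFK}
J. Brendle, V. Fischer, Y. Khomskii
\emph{Definable maximal independent families.}
Proc. Amer. Math. Soc. 147 (2019), 3547--3557.

\bibitem{FKLM}
V. Fischer, Y. Khomskii, Y. Li, J. Millhouse
\emph{Functional projection and complexity reduction.}
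arXiv:2610.17455.

\bibitem{FS}
V. Fischer, J. Schilhan
\emph{Definable towers.}
Fund. Math. 256 (2022), 221--241. arXiv:1811.08775.

\bibitem{FSchr}
V. Fischer, D. Schrittesser
\emph{A Sacks indestructible co-analytic maximal eventually different family.}
Fund. Math. 252 (2021), 179--201.

\bibitem{HZ}
M. Hru\v{s}\'ak, J. Zapletal
\emph{Forcing with quotients.}
Arch. Math. Logic 47 (2008), 719--739.

\bibitem{Jec}
T. Jech
\emph{Set theory.}
Third millennium edition. Springer-Verlag, Berlin, 2003.

\bibitem{JS}
H. Judah (J. Ihoda), S. Shelah
\emph{Souslin forcing.}
J. Symbolic Logic 53 (1988), 1188--1207.

\bibitem{Kec}
A. Kechris
\emph{Classical descriptive set theory.}
Graduate Texts in Mathematics 156. Springer-Verlag, New York, 1995.

\bibitem{Mat}
A. R. D. Mathias
\emph{Happy families.}
Ann. Math. Logic 12 (1977), 59--111.

\bibitem{Mil}
A. Miller
\emph{Infinite combinatorics and definability.}
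Ann. Pure Appl. Logic 41 (1989), 179--203.

\bibitem{Mos}
Y. Moschovakis
\emph{Descriptive set theory.}
Second edition. American Mathematical Society, Providence, RI, 2009.

\bibitem{Sch}
J. Schilhan
\emph{Coanalytic ultrafilter bases.}
Arch. Math. Logic 61 (2022). arXiv:1912.09138.

\bibitem{Tor}
A. T\"ornquist
\emph{$\Sigma^1_2$ and $\Pi^1_1$ mad families.}
J. Symbolic Logic 78 (2013), 1181--1182.

\end{thebibliography}
\end{document}
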